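\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\Sig}{\Sigma^{\mathrm{p}}_2}
\newcommand{\PosSLP}{\mathrm{PosSLP}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\ExESS}{\exists\mathrm{ESS}}
\newcommand{\ExLSS}{\exists\mathrm{LSS}}
\newcommand{\IsESS}{\mathrm{IsESS}}
\newcommand{\IsLSS}{\mathrm{IsLSS}}
\newcommand{\cS}{\exists^{\mathrm{S}}\cdot\forall^{\mathrm{D}}\cdot\mathrm{P}^0_\RR}
\newcommand{\cD}{\exists^{\mathrm{D}}\cdot\forall\RR}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
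\newcommand{\qk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Exact Complexity of Three-Player\\ Evolutionarily Stable Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine the computational complexity of evolutionarily stable
  strategies (ESS) in symmetric three-player games, answering a
  question of Blanc and Hansen. Deciding whether a fully mixed ESS
  exists is polynomial time equivalent to exact semidefinite
  feasibility ($\SDP$). Deciding whether a given strategy is an ESS is
  complete for $\coNP^\PosSLP$. Deciding whether any ESS exists is
  complete for a class $\cS$, an analogue of $\Sig$ in which the
  existential quantifier ranges over solutions of semidefinite
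  programs and the verifier has unit-cost arithmetic. This class lies
  between $(\Sig)^\PosSLP$ and $(\Sig)^\SDP$. In particular, the
  existence problem belongs to the polynomial time hierarchy if and
  only if $\SDP$ does.

  With three players every ESS is a locally superior strategy (LSS),
  so all of these results hold for LSS as well.
\end{abstract}

\section{Introduction}
An evolutionarily stable strategy (ESS), in the sense of Maynard Smith
and Price~\cite{MSP73}, describes a population that no sufficiently
rare mutant can invade. The original model has individuals meeting in
pairs. Palm~\cite{Palm84} and Broom, Cannings, and
Vickers~\cite{BCV97} extended it to larger groups, and new behavior
appears already for groups of three. Suppose that three hunters each
gain~$8$ if at least two of them join a chase, and that joining
costs~$3$. When a fraction $p$ of the population joins, the advantage
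of joining is $16p(1-p)-3=-(4p-1)(4p-3)$. Thus $p=0$ and $p=\frac34$
are both evolutionarily stable. With two players, the support of one
ESS is never contained in that of another.

Let $\ExESS$ be the problem of deciding whether a symmetric game in
strategic form has an ESS, and $\IsESS$ the problem of deciding
whether a given strategy is one. For two players both are well
understood. By the work of Etessami and Lochbihler~\cite{EL08} and
Nisan~\cite{Nisan06}, $\IsESS$ is $\coNP$-complete, and
Conitzer~\cite{Con19} proved that $\ExESS$ is $\Sig$-complete. Blanc
and Hansen~\cite{BH22} connected the multi-player problems to the
first-order theory of the reals. For five players they proved that
$\IsESS$ is $\forall\RR$-complete, and that $\ExESS$ belongs to
$\exists\forall\RR$ and is hard for the subclass $\cD$, in which the
existential variables are Boolean. They obtained the same bounds for
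the problems $\IsLSS$ and $\ExLSS$ about locally superior strategies
(LSS). They asked what happens for fewer players, and whether the
quantifier ranging over candidate strategies can be made discrete.

For three players the published bounds are, to our knowledge, the
two-player lower bounds and the general upper bounds. (The classes in
the upper bounds have recently been placed in the counting
hierarchy~\cite{Mei26,OAI26}.) The algorithm of
Ganzfried~\cite{Gan25} for three-player games enumerates symmetric
equilibria by solving nonconvex quadratic programs. Since decision
problems about Nash equilibria become $\exists\RR$-complete already at
three players~\cite{SS17,GMVY18}, one might expect three-player ESS to
behave like five-player ESS.

We find instead that the three-player problems are governed by
\emph{convex} feasibility and by exact arithmetic. Let $\SDP$ be the
problem of deciding whether a linear matrix inequality has a solution,
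and $\PosSLP$ the problem of deciding whether an arithmetic circuit
computes a positive integer. We first show that the only possible ESS
with a given support is the unique solution of an explicit linear
matrix inequality, and that existence of a fully mixed ESS is
equivalent to $\SDP$ (Theorem~\ref{thm:mixed}). We next show that
$\IsESS$ is $\coNP^\PosSLP$-complete (Theorem~\ref{thm:is}). Our main
result (Theorem~\ref{thm:exists}) is that $\ExESS$ is complete for the
class $\cS$, whose witnesses are solutions of semidefinite programs,
and that
\[
  (\Sig)^\PosSLP \;\subseteq\; \cS \;\subseteq\; (\Sig)^\SDP
  \;\subseteq\; \cD \enspace .
\]
So for three players the leading quantifier can indeed be made
discrete: the class that is a lower bound for five players is an upper
bound for three. As ESS and LSS coincide for three players, this
classifies all four problems of~\cite{BH22} in that case.

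Several earlier ideas enter the proofs. That a support carries at most
one ESS of a three-player game is due to Broom et~al.~\cite{BCV97}
(see also~\cite{BM04}). Ahmadi and Zhang~\cite{AZ22} found the local
minima of cubic polynomials by semidefinite programming, and used the
cubic $y\tp A(x)y$ for reductions in the other direction. Our matrix
inequality extends theirs from gradients of cubics to arbitrary
quadratic maps, in the spirit of the conic representations of monotone
operators of Juditsky and Nemirovski~\cite{JN21}. For $\IsESS$ we show
that a cubic on a simplex has extremely accurate near-minimizers given
by small arithmetic circuits, a counterpart of Vavasis' theorem for
quadratic programming~\cite{Vav90}. Newton iteration inside such
circuits is a familiar device~\cite{ABKM09}, and our long steps across
gaps in a spectrum recall those of Vavasis and Ye~\cite{VY96}. The
lower bounds use Conitzer's duplicated actions~\cite{Con19}. They
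cannot use a sum of squares of quadratic equations as in~\cite{BH22},
because only cubics are available. We compute with unit quaternions
instead, where the quartic part of each square is known in advance,
and multiply by commutators as Ben-Or and Cleve~\cite{BC92} do.

\section{Preliminaries}
We write $|\cdot|$ for the Euclidean (or Frobenius) norm and
$\langle\cdot,\cdot\rangle$ for the corresponding inner product. All
reductions are polynomial time many-one reductions.

\subsection{Evolutionarily Stable and Locally Superior Strategies}
A symmetric three-player game consists of a finite set $S$ of actions
and rational payoffs $u(i;j,k)=u(i;k,j)$, extended multilinearly to
the simplex $\Delta(S)$ of mixed strategies. A strategy $\sigma$ is an
ESS if for each $\tau\neq\sigma$ we have
$u(\sigma;\tau_\eps,\tau_\eps)>u(\tau;\tau_\eps,\tau_\eps)$ for all
sufficiently small $\eps>0$, where
$\tau_\eps=\sigma+\eps(\tau-\sigma)$. It is an LSS if
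$u(\sigma;\tau,\tau)>u(\tau;\tau,\tau)$ for all $\tau\neq\sigma$ in a
neighborhood of~$\sigma$. In $\IsESS$ and $\IsLSS$ the given strategy
is rational.

We shall work with the costs $F_i(\tau)=-u(i;\tau,\tau)$. A
\emph{quadratic map} is a map $F:\RR^n\to\RR^n$ whose coordinates are
rational polynomials of degree at most two. By homogenizing with
$\sum_i\tau_i=1$, every quadratic map agrees on the simplex with the
cost map of a game.

Let $F$ be a quadratic map, $\Pi$ a polyhedron, $\sigma\in\Pi$, and
$K$ the cone of feasible directions of $\Pi$ at $\sigma$. Write
\begin{equation}\label{eq:g}
  g(h)=h\cdot F(\sigma+h)=L(h)+Q(h)+C(h)
\end{equation}
as a sum of forms of degrees one, two, and three. Thus
$L(h)=h\cdot F(\sigma)$ and $Q(h)=h\cdot DF(\sigma)h$.

\begin{definition}
  The point $\sigma$ is \emph{stable} for $F$ on $\Pi$ if the triple
  $(L(h),Q(h),C(h))$ is lexicographically positive for every nonzero
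  $h\in K$. A point $\sigma$ is a \emph{definite zero} of $F$ if
  $F(\sigma)=0$ and $Q$ is positive definite on $\RR^n$.
\end{definition}

For the cost map of a game, $\sigma$ is an ESS exactly when it is
stable on $\Delta(S)$. It is an LSS exactly when $g(h)>0$ for all
sufficiently short nonzero $h\in K$. Every LSS is an ESS, and part~(b)
below gives the converse. We may therefore speak only of ESS from then
on. The converse fails for four players~\cite{Mil08}.

\begin{lemma}\label{lem:basic}
  Let $\sigma$ be stable.
  \begin{enumerate}
  \item[(a)] On every linear subspace contained in $K$, the form $L$
    vanishes and $Q$ is positive definite.
  \item[(b)] We have $g(h)>0$ for all sufficiently short nonzero
    $h\in K$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), apply the definition to $h$ and $-h$, using that $L$ and
  $C$ are odd.

  For (b), fix finitely many generators of $K$, and note that
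  $L\geq0$ on each. By separating the generators on which $L$
  vanishes, we write any $h\in K$ as $h'+h''$ with $h'\in K$,
  $L(h')=0$, and $|h''|=O(L(h))$. Since $Q(h')\geq0$, there is a
  constant $c$ with $Q(e)\geq-cL(e)$ for all unit vectors $e\in K$.

  Suppose that $g(r_ke_k)\leq0$, where $r_k\to0^+$ and the unit
  vectors $e_k\in K$ converge to~$e$. As $L(e_k)\geq0$, this is
  impossible if $L(e)>0$ or $Q(e)>0$. Hence $C(e)>0$. But then for
  large $k$ we have
  $g(r_ke_k)\geq r_k(1-cr_k)L(e_k)+r_k^3C(e_k)>0$.
\end{proof}

The next lemma frees our constructions from the simplex. We use
\emph{resident} variables $r_1,\dots,r_n$, each declared either free
or nonnegative, and nonnegative \emph{mutant} variables
$m_1,\dots,m_l$. Let $\Pi$ be the polyhedron given by these sign
conditions.

\begin{lemma}\label{lem:embed}
  Given a quadratic map $F(r,m)$, we can construct in polynomial time
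  a three-player game whose ESSs correspond bijectively to the points
  $r$ such that $\|r\|_\infty<2$ and $(r,0)$ is stable for $F$
  on~$\Pi$. If $n=0$, the only possible ESS is a distinguished pure
  strategy.
\end{lemma}
\begin{proof}
  The actions are an action~$0$, one action for each resident, two
  identical actions for each mutant, and two identical \emph{guards}
  for each inequality $\pm r_i<2$. Let $\beta=5n+1$. Let $b_i=2$ if
  $r_i$ is free, and $b_i=0$ otherwise. A strategy $\tau$ determines
  \begin{equation}\label{eq:coords}
    r_i=\beta\tau_i-b_i \enspace ,
  \end{equation}
  and $m_j$ is $\beta$ times the total mass on the two actions of
  mutant~$j$. Action~$0$ has cost~$0$, and residents and mutants have
  the costs given by $F(r,m)$. A guard has cost $D(2\mp r_i)$, where
  $D$ is larger than $\|F(r,m)\|_\infty$ for every strategy.

  Let $\sigma$ be an ESS. Moving mass between identical actions gives
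  $g=0$, so $\sigma$ uses no mutant and no guard. If $\sigma_0=0$,
  then some $r_i$ is at least~$3$, and a guard is cheaper than every
  action in the support. So $\sigma_0>0$. Moving mass from action~$0$
  to a guard changes no cost, and hence every guard must have positive
  cost. That is, $\|r\|_\infty<2$.

  Conversely, each $(r,0)\in\Pi$ with $\|r\|_\infty<2$ comes from a
  unique strategy without mutants and guards. This strategy is
  positive on action~$0$ and on all free residents. Its feasible
  directions consist of a feasible direction of $\Pi$, with each
  mutant coordinate split between two actions, together with
  nonnegative masses on the guards. The guards contribute strictly
  positively to~$L$. In their absence, $g$ is $1/\beta$ times the
  corresponding function for~$F$. The two notions of stability thus
  agree.
\end{proof}

\subsection{Real Computational Complexity}
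By a \emph{machine} we mean a deterministic polynomial time
Blum-Shub-Smale machine without real constants~\cite{BCSS98}; these
define the class $\mathrm{P}^0_\RR$. On Boolean inputs they decide
exactly the languages of $\mathrm{P}^\PosSLP$
\cite[Proposition~1.1]{ABKM09}. A machine can be simulated by a
polynomial time uniform family of circuits with gates $+,-,\times$ and
sign tests, divisions being removed by storing numerators and
denominators separately.

An \emph{integer circuit} has the constant~$1$ and gates
$+,-,\times$. It can be made \emph{layered} in polynomial time:
layer~$0$ consists of $1$ and the inputs, and each later gate is a sum
of at most two signed products of two gates of the preceding layer.
To do so, keep a copy of $1$ in every layer and multiply by it where
needed.

A \emph{linear matrix inequality} (LMI) is a condition
$A(x)=A_0+\sum_ix_iA_i\succeq0$ with explicitly listed symmetric
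integer matrices~$A_i$. Finitely many LMIs and rational linear
equations combine into one LMI. The problem $\SDP$ asks whether an LMI
is feasible. It is $\PosSLP$-hard~\cite{TV08} and belongs to
$\exists\RR\cap\forall\RR$~\cite{Ram97}. The solutions of a feasible
LMI $A$ form a closed convex set, so there is a unique solution
$\xi(A)$ of least norm. Blanc and Hansen use quantifiers over Boolean
vectors and over real vectors. We add one that lies between these.

\begin{definition}\label{def:class}
  A language $\Lambda\subseteq\zo^*$ belongs to $\cS$ if there are a
  polynomial $\ell$ and a machine $M$ with the following property:
  $w\in\Lambda$ if and only if there is a feasible LMI $A$ of length
  at most $\ell(|w|)$ such that $M$ accepts $(w,A,\xi(A),z)$ for all
  $z\in\zo^{\ell(|w|)}$.
\end{definition}

Any Boolean vector is the unique solution of a small LMI, and $M$ can
check that $\xi(A)$ is Boolean. Hence $(\Sig)^\PosSLP\subseteq\cS$.
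From $\SDP\in\exists\RR\cap\forall\RR$ we get
$\NP^\SDP\subseteq\exists\RR$, by guessing the oracle answers together
with real certificates for them. Hence $(\Sig)^\SDP\subseteq\cD$.

\subsection{The First-Order Theory of the Reals}
All our quantitative bounds come from the following standard fact.

\begin{lemma}\label{lem:small}
  For each $k$ there is a polynomial $p$ with the following
  property. If $\varphi(\eps)$ is a prenex formula over the ordered
  field $\RR$, of length $\ell$ and with at most $k$ blocks of
  quantifiers, then its truth value is constant for
  $0<\eps\leq2^{-2^{p(\ell)}}$.
\end{lemma}
\begin{proof}
  By quantifier elimination~\cite[Theorem~14.16]{BPR06}, $\varphi$ is
  equivalent to a Boolean combination of sign conditions on univariate
  integer polynomials whose degrees and coefficient lengths are
  $2^{\mathrm{poly}(\ell)}$. Apply Cauchy's bound to their nonzero
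  roots.
\end{proof}

Call a formula \emph{short} if it has a bounded number of quantifier
blocks and length polynomial in the size of the instance at hand. Call
$2^{-2^a}$ \emph{tiny} when $a$ is polynomially bounded. Short
formulas can express tiny numbers, values of circuits, definiteness,
and being the minimizer of a given rational function on a set defined
by a short formula. Suppose that each of a family of short formulas
holds for all sufficiently small~$\eps$. By Lemma~\ref{lem:small}, a
single tiny number, determined by the length bound alone, satisfies
them all, as does every smaller positive number. This is what we mean
by \emph{choosing $\eps$ tiny}. The family may have exponential
size. Each proof makes only a constant number of successive choices.

Quadratic maps can produce tiny numbers. The \emph{chain of weight
  $\kappa$} is the map
\begin{equation}\label{eq:chain}
  F_{\rho_0}=\kappa(\rho_0-\tfrac14),\qquad
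  F_{\rho_j}=\kappa(\rho_j-\rho_{j-1}^2)\quad(j\geq1) \enspace .
\end{equation}
Its only zero is $\rho_j=2^{-2^{j+1}}$. We write $\delta x$ for the
component of a direction belonging to a variable~$x$. At the zero, the
form $Q$ of the chain is
\begin{equation}\label{eq:chainform}
  \kappa\Big(\sum_{j\geq0}\delta\rho_j^2
  -\sum_{j\geq1}2\rho_{j-1}\,\delta\rho_{j-1}\delta\rho_j\Big)
  \geq\frac\kappa2|\delta\rho|^2 \enspace .
\end{equation}

\section{Complexity of Fully Mixed ESS}\label{sec:mixed}
\begin{theorem}\label{thm:mixed}
  Deciding whether a three-player game has an ESS with full support is
  equivalent to $\SDP$.
\end{theorem}

Both directions are proved in a stronger form than is needed here, for
use in Section~\ref{sec:exists}.

\subsection{From Games to Semidefinite Programs}
For a quadratic map $F$, let $J(x)=J_0+\sum_ix_iJ_i$ be the symmetric
part of $DF(x)$.

\begin{proposition}\label{prop:lmi}
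  Given a quadratic map $F$, we can construct in polynomial time an
  LMI in a vector $x$ and a symmetric matrix $Y$ such that the
  following hold.
  \begin{enumerate}
  \item[(a)] If $\xi$ is a definite zero of $F$, then
    $(\xi,\xi\xi\tp)$ is the only solution.
  \item[(b)] If $(x,Y)$ is a solution with $J(x)\succ0$, then $x$ is a
    definite zero of $F$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $J^*(Y)=(\langle J_i,Y\rangle)_{i=1}^n$, and let $N(x)$ be the
  matrix with columns $J_1x,\dots,J_nx$. The Jacobian of
  $J(x)x-\frac12J^*(xx\tp)$ is $J(x)+N(x)-N(x)\tp$. The difference $H$
  between $F$ and this map thus has a skew-symmetric Jacobian
  everywhere. Then $\partial_j\partial_kH_i$ is symmetric in $j,k$ and
  skew in $i,j$, which forces it to vanish. Hence
  \[
    F(x)=b+\Omega x+J(x)x-\tfrac12J^*(xx\tp)
  \]
  for a rational vector $b$ and a rational skew-symmetric
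  matrix~$\Omega$. Define the affine functions
  \[
    w=\tfrac12J^*(Y)-\Omega x-b,\qquad
    s=-\langle J_0,Y\rangle-2b\cdot x \enspace .
  \]
  The LMI is
  \begin{equation}\label{eq:lmi}
    P=\begin{pmatrix}J(x)&-w\\-w\tp&s\end{pmatrix}\succeq0,\qquad
    R=\begin{pmatrix}Y&x\\x\tp&1\end{pmatrix}\succeq0 \enspace .
  \end{equation}
  Since $x\cdot\Omega x=0$, for \emph{all} $x$ and $Y$ we have
  \begin{equation}\label{eq:orth}
    \langle P,R\rangle
    =\langle J_0,Y\rangle+x\cdot J^*(Y)-2w\cdot x+s=0 \enspace .
  \end{equation}

  For (a), let $P_*,R_*$ be the matrices at $(\xi,\xi\xi\tp)$. There
  $F(\xi)=0$ gives $w=J(\xi)\xi$, and then (\ref{eq:orth}) gives
  $s=\xi\tp J(\xi)\xi$. So $P_*=(I,-\xi)\tp J(\xi)(I,-\xi)$ is positive
  semidefinite, with kernel spanned by $(\xi,1)$, and we have a
  solution. Let $P,R$ come from any solution. Applying
  (\ref{eq:orth}) at the midpoint of the two solutions gives
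  $\langle P_*,R\rangle+\langle P,R_*\rangle=0$. Both terms are
  nonnegative, so the range of $R$ lies in the kernel of~$P_*$. As the
  last diagonal entry of $R$ is~$1$, we get $R=R_*$.

  For (b), Equation~(\ref{eq:orth}) implies $PR=0$. Since $P$ has rank
  at least~$n$, the matrix $R$ has rank one. Thus $Y=xx\tp$ and
  $J(x)x=w$, which says that $F(x)=0$.
\end{proof}

Consider a game with cost map $F$ and a nonempty set $U\subseteq S$.
Fix $i_0\in U$, and let $E$ be the matrix with columns $e_i-e_{i_0}$
for $i\in U\setminus\{i_0\}$. Put
\[
  \tau(x)=e_{i_0}+Ex,\qquad F^U(x)=E\tp F(\tau(x)) \enspace .
\]
If $F^U$ has a definite zero $\xi$ with $\tau(\xi)_i>0$ for all
$i\in U$, we call $\tau(\xi)$ the \emph{candidate} for~$U$. (For
$|U|=1$ the candidate is $e_{i_0}$.) It is unique by
Proposition~\ref{prop:lmi}.

\begin{corollary}\label{cor:candidate}
  Every ESS is the candidate for its support, and a candidate for $S$
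  is an ESS. Deciding whether $U$ has a candidate reduces to $\SDP$.
\end{corollary}
\begin{proof}
  The first sentence follows from Lemma~\ref{lem:basic}(a) and the
  definition of stability. For the second, add the conditions
  $J(x)\succ0$ and $\tau(x)_i>0$ for $i\in U$ to the LMI for~$F^U$. A
  strict condition $B\succ0$ is expressed by
  $\left(\begin{smallmatrix}B&I\\I&Z\end{smallmatrix}\right)\succeq0$
  with a new matrix variable~$Z$.
\end{proof}

\subsection{From Semidefinite Programs to Games}\label{sec:residents}
We construct residents that select one LMI from an exponentially large
family and solve it to very high precision. Let $k\geq1$, let
symmetric integer matrices $B_{ij}$ be given, and consider
\begin{equation}\label{eq:family}
  A_y(x)=\sum_{j=1}^ky_j\Big(B_{0j}+\sum_{i=1}^nx_iB_{ij}\Big),
  \qquad y\in\zo^k \enspace .
\end{equation}
First we remove the products $y_jx_i$. For $0\leq i\leq n$ and
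$1\leq j\leq k$ we introduce variables
$a=(a_0,(a_j),(a'_j),t)$ and $X=((x_i),(u_{ij}),(u'_{ij}))$. Let
$\cA(a,X)$ be $tI$ plus the block diagonal matrix with blocks
\[
  \sum_{i,j}u_{ij}B_{ij},\qquad \pm(x_0-a_0),\qquad
  \pm(u_{ij}+u'_{ij}-x_i),\qquad a_j\pm u_{ij},\qquad
  a'_j\pm u'_{ij} \enspace .
\]
The map $\cA$ is linear, and we denote its adjoint by $\cA^*$. On the
cone $\cC=\{\cA\succeq0\}$ we have $|X|=O(|a|)$. Hence the projection
of $\cC$ to the coordinates $a$ is a closed convex cone. For
$0<\gamma<1$ let
\[
  \pi=\pi(\gamma,y)=(\gamma,(y_j),(1-y_j),0) \enspace .
\]
Let $a^*$ be the point of the projection nearest to $\pi$, and let
$X^*$ be the vector of least norm with $(a^*,X^*)\in\cC$. Put
$\zeta_y=(a^*,X^*)$.

\begin{lemma}\label{lem:zeta}
  We can choose $\gamma$ tiny so that the following holds for
  all~$y$. If $A_y$ is infeasible, then $t^*>0$. If $A_y$ is feasible,
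  then $a^*=\pi$, so that $t^*=0$, and
  $x^*=\gamma\cdot(1,\xi(A_y))$.
\end{lemma}
\begin{proof}
  The unit vector $e_t$ is interior to the projected cone, and
  $a^*-\pi$ belongs to the dual of that cone. So
  $t^*=(a^*-\pi)\cdot e_t$ is positive unless $a^*=\pi$.

  We have $(\pi,X)\in\cC$ exactly when $x_0=\gamma$,
  $\|x\|_\infty\leq1$, $u_{ij}=y_jx_i$, $u'_{ij}=(1-y_j)x_i$, and
  $(x_1,\dots,x_n)/\gamma$ solves~$A_y$. In this case
  $|X|^2=(k+1)|x|^2$. It remains to choose $\gamma$ so that
  $\gamma|\xi(A_y)|\leq1$ for every feasible~$A_y$.
\end{proof}

Fix this $\gamma$. For $\theta,\eps>0$ let $\zeta_y(\theta,\eps)$ be
the minimizer of
\[
  \Psi(a,X)=|a-\pi|^2+\theta|X|^2+\eps\Tr\big(\cA(a,X)^{-1}\big)
\]
on the nonempty open cone $\{\cA\succ0\}$. The function $\Psi$ is
strictly convex and tends to infinity at the boundary and at
infinity. So the minimizer exists and is the only critical point. Let
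$\zeta_y(\theta)$ be the minimizer of $\Psi_0=|a-\pi|^2+\theta|X|^2$
on~$\cC$. Then
\begin{equation}\label{eq:limits}
  \lim_{\eps\to0}\zeta_y(\theta,\eps)=\zeta_y(\theta),\qquad
  \lim_{\theta\to0}\zeta_y(\theta)=\zeta_y \enspace .
\end{equation}
Indeed, comparison with $\zeta_y(\theta)+\sqrt\eps\,e_t$ shows that
$\zeta_y(\theta,\eps)$ minimizes the strongly convex function $\Psi_0$
on $\cC$ up to $O(\sqrt\eps)$. Comparison with $\zeta_y$ shows that
$\zeta_y(\theta)$ satisfies $|X|\leq|X^*|$ and
$|a-\pi|^2\leq|a^*-\pi|^2+\theta|X^*|^2$, so it stays bounded and its
only limit point is~$\zeta_y$.

We now define the \emph{resident map}. It contains a chain of weight
$\kappa=2k+6$. Three distinct variables of the chain are named
$\gamma,\theta,\eps$, after the values they take at its zero. The
other variables are $y$, $a$, $X$, a square (not necessarily
symmetric) matrix $Y$, and a variable $c_s$ for each $s$ among $\eps$
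and the coordinates of $(a,X)$. The $y_j$ are nonnegative and all
other variables are free. We let
\begin{equation}\label{eq:residents}
  \begin{aligned}
    F_{y_j}&=\kappa(2y_j-1)(y_j-1),\\
    (F_a,F_X)&=\big(a-\eps\,\pi(\gamma,y),\ \theta X\big)
               -\tfrac12\cA^*(YY\tp),\\
    F_Y&=\cA(a,X)Y-\eps^2I,\\
    F_{c_s}&=c_s^2+s^2-1 \enspace .
  \end{aligned}
\end{equation}
This map is quadratic. The variables $c_s$ will be used only in
Section~\ref{sec:exists}. For Boolean $y$ and small $\eps$, let $r_y$
be the point with this $y$, with the chain at its zero, and with
\[
  (a,X)=\eps\,\zeta_y(\theta,\eps),\qquad
  Y=\eps^2\cA(a,X)^{-1},\qquad c_s=\sqrt{1-s^2} \enspace .
\]

\begin{lemma}\label{lem:residents}
  Given a tiny $\theta<\gamma$, we can choose $\eps$ tiny so that the
  following hold.
  \begin{enumerate}
  \item[(a)] Every stable point of the resident map is $r_y$ for some
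    $y\in\zo^k$.
  \item[(b)] For every $y\in\zo^k$ we have $\|r_y\|_\infty<2$. At
    $r_y$ we have $L=\kappa\sum_{j:y_j=0}\delta y_j$, and $Q$ is
    positive definite on the subspace where $\delta y_j=0$ whenever
    $y_j=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:basic}(a) at a stable point. The chain is at
  its zero, and $y_j\in\{0,\frac12,1\}$. The value $\frac12$ is
  excluded because $\partial F_{y_j}/\partial y_j<0$ there. Directions
  that change only $c_s$ show that $c_s>0$, and directions that change
  only $Y$ show that $\cA(a,X)\succ0$. Thus $Y=\eps^2\cA(a,X)^{-1}$.
  With this $Y$ and $(a,X)=\eps\zeta$ we have
  $(F_a,F_X)=\frac\eps2\nabla\Psi(\zeta)$. This proves (a), and also
  the formula for $L$ in~(b).

  Keep $\gamma$ and $\theta$ fixed, and let $\eps\to0$ as a real
  parameter. By (\ref{eq:limits}) we have $(a,X)=O(\eps)$ at~$r_y$.
  The equation $F_t=0$ reads $|Y|^2=2t$, so $Y\to0$. In particular
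  $\|r_y\|_\infty<2$ for small~$\eps$.

  In $Q$, the term $-\frac12\cA^*(YY\tp)$ contributes
  $-\langle\cA(\delta a,\delta X)Y,\delta Y\rangle$. This cancels
  against an opposite term coming from~$F_Y$. Put
  $W=\cA(a,X)^{1/2}\delta Y$. On the subspace in (b),
  Equation~(\ref{eq:chainform}) gives
  \begin{equation}\label{eq:Qres}
    \begin{split}
    Q\geq{}&\frac\kappa2|\delta\rho|^2+\kappa|\delta y|^2
      +|\delta a|^2+\theta|\delta X|^2+|W|^2\\
      &+2\sum_sc_s\,\delta c_s^2-\delta\eps\,(\pi\cdot\delta a)
      +\mathcal{E} \enspace ,
    \end{split}
  \end{equation}
  where
  \[
    \mathcal{E}=-\eps\,(\delta\pi\cdot\delta a)
    +\delta\theta\,(X\cdot\delta X)
    -2\eps\,\delta\eps\Tr\delta Y
    +2\sum_ss\,\delta s\,\delta c_s \enspace .
  \]
  By Cauchy-Schwarz,
  $|\eps\Tr\delta Y|\leq\eps\sqrt{\Tr(\cA^{-1})}\,|W|
  =\sqrt{\Tr Y}\,|W|$. So when $W$ replaces $\delta Y$ as a
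  coordinate, all coefficients of $\mathcal{E}$ tend to~$0$, while
  $c_s\to1$. Since $|\pi|^2\leq k+1$, we also have
  \begin{equation}\label{eq:cross}
    |\delta\eps\,(\pi\cdot\delta a)|
    \leq\tfrac14|\delta a|^2+(k+1)\delta\eps^2 \enspace .
  \end{equation}
  The right-hand side of (\ref{eq:Qres}) is therefore positive
  definite for all small~$\eps$. Chain variables other than
  $\gamma,\theta,\eps$ occur in it only through $|\delta\rho|^2$. Its
  definiteness is thus expressed by a short formula that does not
  depend on the length of the chain. We choose $\eps$ tiny, and then
  make the chain long enough to reach it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
  One direction is Corollary~\ref{cor:candidate}. For the other, view
  a given LMI as $A_y$ with $k=1$, and replace the variable $y_1$ by
  the constant~$1$. Choose $\eta<\gamma$ tiny so that $t^*>0$ implies
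  $t^*>\eta$. Then choose $\theta<\eta$ tiny so that the
  $t$-coordinate of $\zeta_y(\theta)$ lies strictly on the same side
  of $\eta$ as~$t^*$. Give the name $\eta$ also to the chain variable
  with this value, and add a variable $v$ with
  \[
    F_v=v+t-\eps\eta \enspace .
  \]
  This adds
  $\delta v^2+\delta v\,\delta t-\eta\,\delta v\,\delta\eps
  -\eps\,\delta v\,\delta\eta$ to (\ref{eq:Qres}). The last term tends
  to~$0$ with~$\eps$. The sum of the others is at least
  $\frac14\delta v^2-\frac12|\delta a|^2-\delta\eps^2$. By
  (\ref{eq:cross}) and $\kappa/2=k+3$, the form is still positive
  definite for small~$\eps$.

  By Lemma~\ref{lem:zeta} and (\ref{eq:limits}), we can now choose
  $\eps$ tiny so that the extended map has a definite zero with all
  coordinates in $(-2,2)$, at which $v>0$ if and only if the LMI is
  feasible. By Proposition~\ref{prop:lmi} it has no other definite
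  zero. Form the game with an action~$0$ of cost~$0$ and one action
  per variable, using the coordinates (\ref{eq:coords}) with $b_i=0$
  for $v$ and $b_i=2$ otherwise. By Corollary~\ref{cor:candidate},
  this game has a fully mixed ESS exactly when $v>0$ at the definite
  zero.
\end{proof}

\section{Complexity of Verifying an ESS}\label{sec:is}
\begin{theorem}\label{thm:is}
  For three-player games, $\IsESS$ and $\IsLSS$ are complete for
  $\coNP^\PosSLP$. They remain hard when the given strategy is pure.
\end{theorem}

\subsection{Near-Minimizers of Cubic Polynomials}
\begin{proposition}\label{prop:cubic}
  Let $f$ be a polynomial of degree at most three in $n$ variables,
  with real coefficients of absolute value at most $2^N$, where
  $N\geq n$ is an integer. There is an arithmetic circuit with
  divisions, of size polynomial in $n$ and $\log N$, that computes
  from $1$ and the coefficients of $f$ a point $x$ of the standard
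  simplex $\Delta$ with $f(x)\leq\min_\Delta f+2^{-N}$.
\end{proposition}
The circuit may depend on $f$. We shall guess it rather than
construct it.
\begin{proof}
  \emph{Choosing a face.} Take $\gamma=2^{-O(N)}$, smaller than $1/n$,
  so that moving mass at most $\gamma$ between two coordinates changes
  $f$ by at most $2^{-N-1}/n$. Starting with $\Delta$, take a minimizer
  of $f$ on the current face. If one of the coordinates of the face is
  smaller than $\gamma$ there, drop that coordinate and repeat. We end
  with a face, say with coordinates $x_0,\dots,x_m$, and a minimizer
  $x^*$ on it such that $x^*_0\geq\dots\geq x^*_m\geq\gamma$ and
  $f(x^*)\leq\min_\Delta f+2^{-N-1}$. We may assume that $m\geq1$.

  Eliminate $x_0$, and substitute $x_i=s_iu_i$, where $s_i$ is the
  power of two with $s_i\leq x^*_i/n<2s_i$. Each $s_i$ has a circuit
  of size $O(\log N)$. This turns $f$ into a cubic $q(u)$, and $x^*$
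  into a point $u^*\in[n,2n)^m$. The unit ball around $u^*$ is mapped
  into the face, so $u^*$ minimizes $q$ on that ball.

  \emph{A family of norms.} Let $H\succeq0$ and $T$ be the second and
  third derivatives of $q$ at~$u^*$. The eigenvalues of $H$ are at
  most $2^{O(N)}$. From $q(u^*\pm h)\geq q(u^*)$ for $|h|=1$, and
  homogeneity, we get
  \begin{equation}\label{eq:third}
    |T[h,h,h]|\leq3|h|\,H[h,h]\qquad\text{for all }h \enspace .
  \end{equation}
  For $\lambda>0$ define $\|h\|_\lambda^2=|h|^2+H[h,h]/\lambda$. By a
  theorem of Banach~\cite{Ban38}, the norm of a symmetric multilinear
  form on a Euclidean space is attained on the diagonal. Thus
  (\ref{eq:third}) gives
  \begin{equation}\label{eq:polar}
    |T[h_1,h_2,h_3]|\leq
    3\lambda\|h_1\|_\lambda\|h_2\|_\lambda\|h_3\|_\lambda \enspace .
  \end{equation}
  Fix a rational vector $a$ with $|a-u^*|\leq\frac1{100}$ and
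  $O(\log n)$ bits per coordinate. Let
  \[
    q_\lambda(u)=q(u)/\lambda+\tfrac12|u-a|^2 \enspace .
  \]
  With respect to $\|\cdot\|_\lambda$, the Hessian of $q_\lambda$ is
  the identity at $u^*$, and it is $3$-Lipschitz by
  (\ref{eq:polar}). It is therefore at least half the identity on the
  ball $\|u-u^*\|_\lambda\leq\frac16$, which consequently contains at
  most one critical point of~$q_\lambda$.

  \emph{One move.} Let $0<\mu\leq\lambda$. Call $\lambda\to\mu$ a
  \emph{move} if $\mu\geq\lambda/2$, or if $H$ has no eigenvalue in
  the open interval $(\mu,\lambda^2/\mu)$. We claim that $q_\lambda$
  then has a critical point $u_\lambda$ with
  \begin{equation}\label{eq:close}
    \|u_\lambda-u^*\|_\lambda\leq\|u_\lambda-u^*\|_\mu
    \leq\tfrac1{50} \enspace .
  \end{equation}
  The point $u^*+h$ is critical exactly when
  \begin{equation}\label{eq:fixed}
    h=\lambda(H+\lambda I)^{-1}(a-u^*)
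      -\tfrac12(H+\lambda I)^{-1}T[h,h,\cdot\,] \enspace .
  \end{equation}
  Each eigenvalue $\nu$ of $H$ satisfies
  $(1+\nu/\mu)\lambda^2/(\nu+\lambda)^2\leq2$, as one checks
  separately for $\mu\geq\lambda/2$, for $\nu\leq\mu$, and for
  $\nu\geq\lambda^2/\mu$. So the first term of (\ref{eq:fixed}) has
  $\mu$-norm at most $\sqrt2/100$. Next put
  $w=(H+\mu I)^{-1}T[h,h,\cdot\,]$. Then $\mu\|w\|_\mu^2=T[h,h,w]$,
  and (\ref{eq:polar}) gives $\|w\|_\mu\leq3\|h\|_\mu^2$. In an
  eigenbasis of $H$ we see that the second term of (\ref{eq:fixed})
  has $\mu$-norm at most $\frac12\|w\|_\mu$. The right-hand side of
  (\ref{eq:fixed}) thus maps the ball $\|h\|_\mu\leq\frac1{50}$ into
  itself, and Brouwer's theorem proves the claim.

  Call $u$ \emph{$\lambda$-good} if
  $\|u-u^*\|_\lambda\leq\frac1{25}$. Run Newton's method for
  $\nabla q_\lambda=0$ from such a point. The error
  $e=\|u-u_\lambda\|_\lambda$ is initially at most $\frac3{50}$. By
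  the bounds on the Hessian, each step replaces $e$ by at most $3e^2$,
  and so stays in the ball of radius~$\frac16$. If
  $\lambda/\mu=2^{O(N)}$, then after $O(\log N)$ steps we have
  $e\leq\frac1{50}\sqrt{\mu/\lambda}$. By (\ref{eq:close}) the current
  point is then $\mu$-good. Each step solves a positive definite
  linear system, which takes polynomially many arithmetic operations.

  \emph{The sequence of moves.} We use only values $\lambda=2^{-j}$
  with integer~$j$. The point $a$ is $\lambda$-good once $\lambda$
  exceeds the eigenvalues of $H$. So we can start at $j=-O(N)$, and we
  aim for $j=N+1$. Mark the at most $n$ numbers $-\log_2\nu$, where
  $\nu$ is a positive eigenvalue of~$H$. A move may increase $j$
  by~$1$, or by any integer not exceeding the distance from $j$ to the
  nearest mark. After passing a mark we can thus roughly double our
  distance from it with each move, until the next mark is the nearer
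  one. A constant number of further moves then passes that mark. Hence
  $O(n\log N)$ moves suffice.

  The final point $u^*+h$ has $|h|\leq1$ and so lies in the face. By
  (\ref{eq:third}) it satisfies
  $q(u^*+h)-q(u^*)\leq H[h,h]\leq2^{-N-1}$.
\end{proof}

\begin{proposition}\label{prop:verify}
  Consider three-player games together with strategies $\sigma$ that
  are uniquely defined by short formulas, for a fixed polynomial length
  bound and a fixed number of quantifier blocks. There is a machine
  that takes the game, the real vector $\sigma$, and a string $z$ of
  polynomial length, and accepts for all $z$ if and only if $\sigma$
  is an ESS.
\end{proposition}
\begin{proof}
  Let $g$ be as in (\ref{eq:g}), let $K_1=\{h\in K:\|h\|_1=2\}$, and
  let $\phi(r)=\min_{h\in K_1}g(rh)$. If $\sigma$ is an ESS, then
  $\phi(r)>0$ for all small $r>0$ by Lemma~\ref{lem:basic}(b).
  Otherwise $\phi(r)\leq0$ for all small $r>0$. Choose $r$ tiny so
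  that $\sigma$ is an ESS exactly when $\phi(r)>0$. Then choose
  $\eta=2^{-N}$ tiny so that $\phi(r)>0$ implies $\phi(r)>\eta$. Both
  choices depend only on the size of the game, and a machine can
  compute $r$ and $\eta$ by repeated squaring.

  The set $K_1$ is the union of the images of standard simplices under
  the maps
  \[
    h(x)=\sum_{i\in S_+,\,j\in S_-}x_{ij}(e_i-e_j) \enspace ,
  \]
  where $S_+$ and $S_-$ are disjoint and nonempty, and $S_-$ lies in
  the support of~$\sigma$. The string $z$ encodes $S_+$, $S_-$, and an
  arithmetic circuit. The machine runs the circuit on the coefficients
  of the cubic $f(x)=g(rh(x))$. It rejects exactly when no division by
  zero occurs and the output is a point $x$ of the simplex with
  $f(x)\leq\eta$.

  If $\sigma$ is an ESS, this never happens. Otherwise it happens for
  some $z$ by Proposition~\ref{prop:cubic}, since we may take $N$
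  large enough for its hypotheses.
\end{proof}

\subsection{Arithmetic with Unit Quaternions}
A \emph{quaternion circuit} has three kinds of inputs: rational unit
quaternions, \emph{parameters} ranging over the unit quaternions, and
\emph{switches} ranging over $\{1,\qj\}$. Each gate is a product
$\alpha\beta$, where each factor is an earlier value or its conjugate.
Recall that the conjugate of a unit quaternion is its inverse. Some
gates are outputs. The circuit is \emph{satisfiable} at parameters $p$
if some setting of the switches gives every output a nonnegative
$\qi$-coordinate.

\begin{lemma}\label{lem:gadget}
  Given a quaternion circuit, we can construct in polynomial time a
  cubic form $C^\circ(m)$ and a quadratic form $Q_p(m)$, the latter
  with coefficients affine in $p$, such that the following holds for
  all unit parameters~$p$. We have $Q_p\geq0$, and the circuit is
  satisfiable at $p$ if and only if some nonzero $m\geq0$ has
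  $Q_p(m)=0$ and $C^\circ(m)\leq0$.
\end{lemma}
\begin{proof}
  Represent switch $j$ by $(1-z_j)+z_j\qj$ with a variable
  $z_j\in[0,1]$. Represent each gate and each parameter by a variable
  in $[-1,1]^4$. Let $\Pi_p$ be the polytope in this box where the
  parameter variables equal $p$ and the outputs have nonnegative
  $\qi$-coordinates. Number the gates $k=1,2,\dots$ in order of
  evaluation. For gate $k$, with variable $q_k$ and with factors
  represented by $\alpha$ and $\beta$, define the cubic
  \begin{equation}\label{eq:gate}
    \begin{split}
      P_k&=|q_k|^2-2\langle q_k,\alpha\beta\rangle
           +|\alpha|^2+|\beta|^2-1\\
         &=|q_k-\alpha\beta|^2-(|\alpha|^2-1)(|\beta|^2-1) \enspace .
    \end{split}
  \end{equation}
  Let $P=Z+\sum_k100^{-k}P_k$, where $Z=\sum_jz_j(1-z_j)$.

  Consider a point of $\Pi_p$. Round $z$ to a nearest Boolean vector
  and evaluate the circuit there. Let $e_k$ be the distance from $q_k$
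  to the resulting true value of gate~$k$. The squared errors of the
  switches sum to at most~$2Z$. If $E$ is the larger of the errors of
  the two factors of gate $k$, we thus have
  $E^2\leq2Z+\sum_{j<k}e_j^2$. The factors have norm at most~$2$ and
  their true values have norm~$1$. So $\alpha\beta$ has error at most
  $3E$, and $|\alpha|^2-1$ and $|\beta|^2-1$ are at most $3E$ in
  absolute value. By (\ref{eq:gate}), $P_k\geq\frac12e_k^2-18E^2$.
  Summing, we obtain
  \[
    P\geq\Big(1-\frac{36}{99}\Big)Z
      +\Big(\frac12-\frac{18}{99}\Big)\sum_k100^{-k}e_k^2 \enspace .
  \]
  Also $P=0$ at every true evaluation. Hence $P\leq0$ somewhere on
  $\Pi_p$ exactly when the circuit is satisfiable at~$p$.

  Now shift the quaternion coordinates by~$1$ to make them
  nonnegative, add a slack variable for each remaining inequality, and
  homogenize with a variable~$m_0$. This gives linear equations in
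  variables $m\geq0$. Because of the box constraints, $m_0=0$ forces
  $m=0$. So the nonzero solutions are exactly the positive multiples
  of the points of~$\Pi_p$. Let $Q_p$ be the sum of the squares of the
  equations, and let $C^\circ$ be the homogenization of $P$ to degree
  three. The only terms of $Q_p$ that are not affine in $p$ are
  $|p_i|^2m_0^2$, one for each parameter~$p_i$. We replace each of
  them by~$m_0^2$.
\end{proof}

Let $\omega=\frac12(1+\qi+\qj+\qk)$. Conjugation by $\omega$ maps
$\qi\mapsto\qj\mapsto\qk$. For unit quaternions $q,q'$ define
\[
  q\star q'=\alpha\beta\alpha^{-1}\beta^{-1},\qquad\text{where }
  \alpha=\omega q\omega^{-1}\text{ and }
  \beta=\omega^2q'\omega^{-2} \enspace .
\]
Then
\begin{equation}\label{eq:comm}
  q\star q'-1=\big((\alpha-1)(\beta-1)-(\beta-1)(\alpha-1)\big)
  \alpha^{-1}\beta^{-1} \enspace .
\end{equation}

\begin{lemma}\label{lem:simulate}
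  Given integer circuits $G_j(v,z)$, where $v\in\RR^e$ and $z$ is a
  vector of signs $\pm1$, we can construct in polynomial time a
  quaternion circuit with parameters $p_0,\dots,p_e$ and the following
  property, for some positive integers $c$ and~$d$. Set switch $i$ to
  $1$ if $z_i=1$, and to $\qj$ otherwise. If
  $p_i=1+\eps v_i\qi+o(\eps)$ as $\eps\to0^+$, where $v_0=1$, then
  output $j$ equals $1+c\,\eps^dG_j(v,z)\qi+o(\eps^d)$.
\end{lemma}
\begin{proof}
  Make the circuits layered, with all outputs in the last layer. Say
  that $1+\lambda x\qi+o(\lambda)$ represents the real number $x$ at
  scale~$\lambda$. The parameters represent $1$ and the $v_i$ at
  scale~$\eps$. If $b$ is switch~$i$, then $bp_0b^{-1}$ represents
  $z_i$, since $\qj\qi\qj^{-1}=-\qi$.

  Suppose that $q$ and $q'$ represent $x$ and $x'$ at
  scale~$\lambda$. Then $qq'$ represents $x+x'$ and $q^{-1}$
  represents $-x$, at the same scale. By (\ref{eq:comm}) and
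  $\qj\qk-\qk\qj=2\qi$, the quaternion $q\star q'$ represents $xx'$ at
  scale $2\lambda^2$. We can thus pass from each layer to the next.
\end{proof}

\begin{lemma}\label{lem:normal}
  Let $M$ be a machine that takes, besides the instance at hand, a
  real vector and a Boolean string of a given polynomial length.
  Consider a family of real vectors $\zeta$ of the same dimension,
  each uniquely defined by a short formula. We can construct in
  polynomial time integer circuits $G_j(v,z)$, where $z$ is a vector
  of signs, such that for every $\zeta$ in the family:
  \begin{enumerate}
  \item[(a)] $G_j(\zeta,z)\neq0$ for all $j$ and $z$;
  \item[(b)] $M$ rejects $\zeta$ together with some string if and only
    if some $z$ makes all $G_j(\zeta,z)$ positive.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Simulate $M$ by a circuit with tests of the form $g\geq0$, the last
  of which succeeds exactly when $M$ accepts. Let $z$ encode the
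  string together with a guessed outcome $s_j=\pm1$ for each test,
  where $1$ means success. When earlier outcomes are replaced by their
  guesses, the argument of test $j$ is a polynomial $g_j(v,z)$ given
  by a circuit. Choose $\eta$ tiny and smaller than every nonzero
  $|g_j(\zeta,z)|$. Then $s_j(g_j+\eta)$ never vanishes at~$\zeta$. By
  induction on $j$, all guesses are correct exactly when all these
  numbers are positive. Take these polynomials together with
  $-s_{\mathrm{last}}$. Their circuits use the constant $\frac12$,
  which we remove by computing numerators and positive denominators
  separately.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:is}]
  For rational $\sigma$, the machine of Proposition~\ref{prop:verify}
  has Boolean input. (Here we count $\sigma$ in the size of the
  instance.) This gives membership in $\coNP^\PosSLP$.

  Let $\Lambda\in\coNP^\PosSLP$, and let $w$ be an instance. Apply
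  Lemmas~\ref{lem:normal} and~\ref{lem:simulate} with no real
  inputs. We get a quaternion circuit with a single parameter~$p_0$.
  Call a unit quaternion an \emph{$\eps$-seed} if it has the form
  $c+\eps\qi+v$, where $c>0$, $\eps>0$, $v\in\RR\qj+\RR\qk$, and
  $|v|\leq\eps^2$. We can choose $\eps_0$ tiny so that, for every
  $\eps$-seed $p_0$ with $\eps\leq\eps_0$, the circuit is satisfiable
  at $p_0$ exactly when $w\notin\Lambda$.

  A quaternion circuit can produce such a seed. If $q$ is an
  $\eps$-seed, then (\ref{eq:comm}) gives
  $q\star q=1+2\eps^2\qi+O(\eps^3)$. Write this quaternion as
  $\tilde q=c+s\qi+v$ with $v\in\RR\qj+\RR\qk$. Then
  \[
    \tilde q\,(\qi\tilde q\,\qi^{-1})=(c+s\qi+v)(c+s\qi-v)
    =(c+s\qi)^2+|v|^2+2s\,v\qi \enspace .
  \]
  The $\qi$-coordinate of the result is $\eps'=4\eps^2+O(\eps^3)$, and
  its part in $\RR\qj+\RR\qk$ is $O(\eps^5)$. For $\eps$ below an
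  absolute constant, the result is thus an $\eps'$-seed with
  $5\eps'\leq(5\eps)^2$. Starting from a fixed rational seed with
  sufficiently small $\eps$, polynomially many rounds give a seed with
  $\eps\leq\eps_0$.

  We now have a circuit without parameters. Let $Q^\circ$ and
  $C^\circ$ be its forms from Lemma~\ref{lem:gadget}. For the map
  $F(m)=\frac12\nabla Q^\circ(m)+\frac13\nabla C^\circ(m)$, the
  expansion (\ref{eq:g}) at $m=0$ is $g=Q^\circ+C^\circ$. So $0$ is
  stable on the nonnegative orthant exactly when the circuit is
  unsatisfiable, that is, when $w\in\Lambda$. Lemma~\ref{lem:embed}
  with $n=0$ completes the reduction.
\end{proof}

\section{Complexity of Existence of an ESS}\label{sec:exists}
We can now prove the main result.

\begin{theorem}\label{thm:exists}
  For three-player games, $\ExESS$ and $\ExLSS$ are complete for
  $\cS$. Furthermore,
  \[
    (\Sig)^\PosSLP\subseteq\cS\subseteq(\Sig)^\SDP\subseteq\cD
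    \enspace .
  \]
\end{theorem}

The first and last inclusions were noted after
Definition~\ref{def:class}. We prove membership, hardness, and the
middle inclusion in turn.

\subsection{Membership}
Given a game, an LMI $A$, and $\xi(A)$, the machine checks that the
first $|S|$ coordinates of $\xi(A)$ form a strategy~$\sigma$. This
strategy is defined by a short formula, so the machine can go on as in
Proposition~\ref{prop:verify}. It accepts for all $z$ exactly when
$\sigma$ is an ESS.

Conversely, suppose that the game has an ESS with support~$U$. Let $A$
be the LMI (\ref{eq:lmi}) for $F^U$, with new leading variables
$\sigma$ and the equations $\sigma=\tau(x)$. By
Proposition~\ref{prop:lmi} and Corollary~\ref{cor:candidate}, $A$ has
a unique solution, and this solution begins with the ESS.

\subsection{Hardness}
Let $\Lambda$, $\ell$, and $M$ be as in Definition~\ref{def:class},
and let $w$ be an instance. The residents will choose and solve an
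LMI, and the mutants will search for a string that $M$ rejects.

Pad all LMIs of length at most $\ell(|w|)$ with zeros to a common
number of variables and a common matrix size. This only appends zero
coordinates to their least norm solutions. Write each coefficient as a
difference of two binary numbers, and let $y$ list all of these bits
as well as the dimensions before padding. The padded LMIs are then
among the members of a family (\ref{eq:family}) that is computable in
polynomial time. Fix $\gamma$ by Lemma~\ref{lem:zeta}.

Define a machine $M'$ with real input $\zeta_y=(a^*,X^*)$ as
follows. It rejects if $t^*\neq0$. Otherwise it reads $y$ from $a^*$
and $\xi(A_y)$ from $X^*$, rejects if $y$ does not encode an LMI of
length at most $\ell(|w|)$, and else runs~$M$. By
Lemma~\ref{lem:zeta}, $w\in\Lambda$ exactly when there is a $y$ for
which $M'$ accepts $\zeta_y$ with every string. Apply
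Lemma~\ref{lem:normal} to $M'$ and the family $(\zeta_y)$. We obtain
circuits $G_j$ that are nonzero at every $(\zeta_y,z)$ and satisfy
\begin{equation}\label{eq:normal}
  w\in\Lambda\iff
  \exists y\ \forall z\ \exists j:\ G_j(\zeta_y,z)<0 \enspace .
\end{equation}
Using (\ref{eq:limits}), choose $\theta<\gamma$ tiny so that
$G_j(\zeta_y(\theta),z)$ and $G_j(\zeta_y,z)$ have the same sign for
all $y$, $z$, and~$j$.

Take the quaternion circuit of Lemma~\ref{lem:simulate} for the~$G_j$.
As its parameters we use the quaternions $c_s+s\qi$ formed from the
resident variables of (\ref{eq:residents}), with $s=\eps$
giving~$p_0$. These form a linear function $p(r)$ of the residents. At
$r_y$ they are unit quaternions, and as $\eps\to0$ they satisfy the
hypothesis of Lemma~\ref{lem:simulate} with $v=\zeta_y(\theta)$. Choose
$\eps$ tiny so that Lemma~\ref{lem:residents} holds and so that, for
all $y$, $z$, and $j$, the $\qi$-coordinate of output $j$ at $p(r_y)$
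has the sign of $G_j(\zeta_y,z)$. None of these conditions depends on
the length of the chain. Equation~(\ref{eq:normal}) becomes
\begin{equation}\label{eq:unsat}
  w\in\Lambda\iff
  \exists y:\ \text{the circuit is unsatisfiable at }p(r_y) \enspace .
\end{equation}

Let $Q_p$ and $C^\circ$ be given by Lemma~\ref{lem:gadget}. We extend
the resident map by mutants $m\geq0$ with
\[
  F_m=\tfrac12\nabla_mQ_{p(r)}(m)+\tfrac13\nabla C^\circ(m) \enspace .
\]
The extended map is quadratic, because $Q_p$ is affine in~$p$.

If $(r,0)$ is stable, then $r$ is stable for the resident map, and so
$r=r_y$ for some~$y$. Consider therefore the point $(r_y,0)$. The
resident costs do not involve $m$, and $F_m(r,0)=0$ for all~$r$.
Hence in a direction $(\delta r,m)$ the form $L$ is the one in
Lemma~\ref{lem:residents}(b), and $Q$ is the resident form plus
$Q_{p(r_y)}(m)$. On feasible directions we thus have $L\geq0$, and
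$L=0$ implies $Q\geq0$. Moreover, $L=Q=0$ holds exactly when
$\delta r=0$ and $Q_{p(r_y)}(m)=0$, and then $C=C^\circ(m)$.

By Lemma~\ref{lem:gadget}, $(r_y,0)$ is therefore stable exactly when
the circuit is unsatisfiable at $p(r_y)$. Since $\|r_y\|_\infty<2$,
Lemma~\ref{lem:embed} and (\ref{eq:unsat}) yield a three-player game
that has an ESS if and only if $w\in\Lambda$.

\subsection{Simulation with an Oracle for SDP}
By completeness, the middle inclusion follows once we place
three-player $\ExESS$ in $(\Sig)^\SDP$. We guess a support $U$, and
check with the oracle that it has a candidate $\tau(\xi)$
(Corollary~\ref{cor:candidate}). We then choose $z$ universally and
simulate the machine of Proposition~\ref{prop:verify} on $\tau(\xi)$,
storing every intermediate value as an integer circuit in~$\xi$. It
remains to find the sign of such a circuit at $\xi$ using the
oracle. Note that $|\xi|\leq1$.

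Make the circuit layered. Adjoin to $F^U(x)$ a chain of weight~$2$,
whose last variable we call~$\eps$, and a variable $v_i$ for each input
and each gate. Let $F_v=v-\Gamma(\eps,x,v)$, where $\Gamma$ equals
$\eps\cdot(1,x)$ on layer~$0$, and is given at each later gate by the
quadratic form defining that gate. The extended map has a zero with
$x=\xi$. At this zero, a variable of layer $i$ equals $\eps^{2^i}$
times the value of its gate at~$\xi$, and
\[
  Q\geq\delta x\cdot J(\xi)\delta x+|\delta\rho|^2+|\delta v|^2
  -\delta v\cdot D\Gamma(\delta\eps,\delta x,\delta v) \enspace .
\]
As $\eps\to0$, the derivatives of $\Gamma$ with respect to $x$ and $v$
tend to~$0$. Its derivative with respect to $\eps$ has norm
$|(1,\xi)|\leq\sqrt2$. Since $J(\xi)\succ0$ and the form
$\delta\eps^2+|\delta v|^2-\sqrt2|\delta\eps||\delta v|$ is positive
away from the origin, we can choose $\eps$ tiny so that the zero is
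definite.

By Proposition~\ref{prop:lmi}, the zero is then given by the unique
solution of an LMI that we can construct. Adding
$v_{\mathrm{out}}\geq0$ or $v_{\mathrm{out}}\leq0$ to this LMI, two
oracle queries determine the sign of the output. This completes the
proof of Theorem~\ref{thm:exists}. \qed

\begin{corollary}
  For three-player games the following hold.
  \begin{enumerate}
  \item[(a)] $\ExESS$ belongs to the polynomial time hierarchy if and
    only if $\SDP$ does.
  \item[(b)] $\IsESS$ belongs to $\coNP$ if and only if
    $\PosSLP\in\NP\cap\coNP$.
  \item[(c)] $\IsESS$ is $\forall\RR$-hard if and only if
    $\exists\RR=\NP^\PosSLP$.
  \item[(d)] $\ExESS$ is not $\forall\RR$-hard unless
    $\forall\RR\subseteq(\Sig)^\SDP$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Parts (a) and (d) follow from Theorem~\ref{thm:exists}, since
  $\SDP\in\cS$. Parts (b) and (c) follow from Theorem~\ref{thm:is},
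  since $\NP^{\NP\cap\coNP}=\NP$ and $\NP^\PosSLP\subseteq\exists\RR$.
\end{proof}

\section{Conclusion}
For three players, each of $\ExESS$, $\ExLSS$, $\IsESS$, and $\IsLSS$
now has matching upper and lower bounds. Two features of low degree
account for the upper bounds. The Jacobian of the cost map is affine,
which makes the candidate for each support the solution of a convex
problem. The invasion function is cubic, which makes a successful
mutant describable by a small arithmetic circuit. By the corollary,
the five-player hardness results of~\cite{BH22} cannot extend to three
players without a collapse of real complexity classes. Likewise, the
two-player upper bounds cannot extend to three players without placing
$\PosSLP$ and $\SDP$ in the polynomial time hierarchy.

We have not determined whether $\cS$ equals $(\Sig)^\PosSLP$ or
$(\Sig)^\SDP$. This is now a question about semidefinite programming
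alone. The first equality would follow if least norm solutions of LMIs
could always be approximated to exponentially many bits by arithmetic
circuits of polynomial size, in the way that
Proposition~\ref{prop:cubic} approximates minima of cubics.

\end{document}
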